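\documentclass[a4paper,oneside]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[left=3cm,right=3cm,top=25mm,bottom=25mm]{geometry}

\title[To reorient, be greedy]{To reorient, be greedy:\\ a short proof of on-line transitive reorientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\imp}{\rightarrow}

\begin{document}

\begin{abstract}
Fiori-Carones and Marcone proved that pseudo-transitive oriented graphs can
be transitively reoriented on-line. We show that a greedy rule suffices: take
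the edges in order, and reverse one exactly when it would close a cyclic
triangle. The proof is a short minimal counterexample argument, which goes
through unchanged in $\rca$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph}, or \emph{ograph}, is a set $V$ with an irreflexive
and asymmetric relation $\imp$. It is \emph{transitive} when $a \imp b \imp c$
implies $a \imp c$, and \emph{pseudo-transitive} (or quasi-transitive) when
$a \imp b \imp c$ implies that $a$ and $c$ are joined by an edge, in either
direction. The undirected graphs underlying transitive ographs are the
\emph{comparability graphs}.

Comparability graphs were characterized in terms of their odd cycles by
Ghouila-Houri \cite{GH} and by Gilmore and Hoffman \cite{GiHo}. Ghouila-Houri
first finds a pseudo-transitive orientation, and then corrects it by means of
the following result.

\begin{theorem}\label{thm:GH}
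Any pseudo-transitive ograph can be made transitive by reversing a suitable
set of edges.
\end{theorem}

His proof, translated into English in \cite{CHS}, is an induction on the size
of a finite ograph, and the classical way to pass to infinite ographs is
compactness. For the characterization of comparability graphs compactness
cannot be avoided: Hirst \cite[Theorem 3.20]{Hirst} showed that its countable
version is equivalent to $\wkl$ over $\rca$. Fiori-Carones and Marcone
\cite{FCM} discovered that Theorem \ref{thm:GH}, in contrast, is effective in
each of the following senses. (See \cite{sosoa}, \cite{BGP} and \cite{BDKM}
for reverse mathematics, multi-valued functions and on-line structures,
respectively.)

\begin{maintheorem}[Fiori-Carones and Marcone]
\hfill
\begin{enumerate}
\item Theorem \ref{thm:GH} for countable ographs is provable in $\rca$.
\item If a pseudo-transitive ograph is computable, then so is one of its
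    transitive reorientations.
\item The problem of finding a transitive reorientation of a given countable
    pseudo-transitive ograph is computable as a multi-valued function.
\item Pseudo-transitive ographs can be transitively reoriented by an on-line
    algorithm.
\item Consider the game in which Player I builds a pseudo-transitive ograph
    from the empty one, adding one vertex and its edges in each round, and
    Player II must answer each move with a transitive reorientation of the
    current ograph that extends her previous answer. Player II has a strategy
    that allows her to answer forever.
\end{enumerate}
\end{maintheorem}

In (4) the vertices are revealed one by one, each with its edges to the
earlier vertices. The algorithm has to direct these edges at once, and its
decisions are final.

The algorithm of \cite{FCM}, called the smart extension, handles a new vertex
$x$ in two phases. It first follows chains of non-adjacent vertices to compute
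two sets of neighbors, $S^-(x)$ and $S^+(x)$, which are forced to lie below
and above $x$. It then scans the other neighbors, and keeps the direction of
each edge unless transitivity through an earlier vertex dictates otherwise.
The correctness proof rests on a characterization of the reorientations that
can absorb one more vertex, by three conditions involving finite sequences of
vertices, and on an invariant called laziness. The same algorithm is used in
\cite{BFLM} to prove the theorem in a system weaker than $\rca$. We know of no
other proof of the Main Theorem.

We show that the first phase can be dropped. The rule of the second phase,
applied to all edges, already produces a transitive relation, and this can be
seen directly by looking at a failure of transitivity whose three vertices
have least sum. The argument uses no result of \cite{FCM}, no analysis of
extendibility, and not even the finite case of Theorem \ref{thm:GH}. The rule
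itself comes from the second phase of the smart extension and from the notion
of laziness in \cite[Section 5]{FCM}. What is new is that it suffices alone,
and the proof of this fact. Using a lexicographic order of the edges to
exclude cyclic triangles is also the idea of the method of Hell and Huang
\cite{HH}. That method starts from an undirected graph and propagates each
choice through the whole graph, so it is not on-line.

As in \cite{FCM}, the algorithm takes $O(|V|^3)$ steps on finite ographs and
extends to well-ordered ographs of any cardinality.

Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:avoid}
defines the greedy reorientation and proves that it is transitive. In Section
\ref{sec:algo} we read the definition as an on-line algorithm and deduce the
Main Theorem.

\section{Preliminaries}\label{sec:prelim}

The vertices of a countable ograph are natural numbers, and $<$ always denotes
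their usual order. Two vertices $a$ and $b$ are \emph{adjacent} if $a \imp b$
or $b \imp a$. A \emph{cyclic triangle} consists of three edges of the form
$a \imp b \imp c \imp a$.

\begin{definition}
A \emph{reorientation} of an ograph $(V,\imp)$ is a relation $\prec$ on $V$
such that $(V,\prec)$ is an ograph with the same adjacent pairs as $(V,\imp)$.
An edge $a \imp b$ is \emph{kept} if $a \prec b$, and \emph{reversed} if
$b \prec a$.
\end{definition}

The symbol $\prec$ does not presuppose transitivity. The next example, taken
from \cite[Section 2]{FCM}, shows that an on-line algorithm cannot settle for
an arbitrary transitive reorientation of the part it has seen.

\begin{ex}
Let $a \imp b \imp c$ and $a \imp c$, and suppose we needlessly reverse
$b \imp c$, obtaining $a \prec c \prec b$. Adding a vertex $x$ whose only edge
is $x \imp c$ preserves pseudo-transitivity. But $x \prec c$ would force
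$x \prec b$, and $c \prec x$ would force $a \prec x$, while $x$ is adjacent to
neither $a$ nor $b$.
\end{ex}

\section{Avoiding cyclic triangles}\label{sec:avoid}

We reverse an edge only if keeping it would close a cyclic triangle with two
edges that have already been directed.

\begin{definition}\label{def:greedy}
Let $(V,\imp)$ be an ograph with $V \subseteq \nat$. Treat its edges in the
order in which their pairs of endpoints occur in the list
\[
\{0,1\},\quad \{0,2\},\ \{1,2\},\quad \{0,3\},\ \{1,3\},\ \{2,3\},\quad \dots
\]
The \emph{greedy reorientation} $\prec$ is the reorientation defined
recursively by the rule
\begin{equation}\label{rule}
\text{$a \imp b$ is reversed if and only if $b \prec d \prec a$ for some
$d < \min(a,b)$.}\tag{$*$}
\end{equation}
\end{definition}

If $d<\min(a,b)$, then $\{d,a\}$ and $\{d,b\}$ precede $\{a,b\}$ in the list,
so the recursion is legitimate. Each edge receives exactly one direction, so
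$\prec$ is indeed a reorientation, and in particular it is asymmetric.

\begin{theorem}\label{thm:trans}
If $(V,\imp)$ is a pseudo-transitive ograph with $V \subseteq \nat$, then its
greedy reorientation $\prec$ is transitive.
\end{theorem}

\begin{proof}
Call a triple $(a,b,c)$ \emph{bad} if $a \prec b \prec c$ and $a \nprec c$.
Suppose that bad triples exist, and call one \emph{minimal} if its sum $a+b+c$
is as small as possible.

\begin{claim}
If $(a,b,c)$ is a minimal bad triple, then $a \imp b \imp c$.
\end{claim}

Indeed, if $a \prec b$ comes from a reversed edge, then \eqref{rule} gives
$d<\min(a,b)$ with $a \prec d \prec b$. The triples $(d,b,c)$ and $(a,d,c)$
have smaller sums, so they are not bad. The first yields $d \prec c$, and then
the second yields $a \prec c$, a contradiction. Likewise, if $b \prec c$ comes
from a reversed edge, there is $d<\min(b,c)$ with $b \prec d \prec c$. Then
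$(a,b,d)$ yields $a \prec d$, and $(a,d,c)$ yields $a \prec c$. This proves
the Claim.
\smallskip

Now fix a minimal bad triple $(a,b,c)$. By the Claim and pseudo-transitivity,
$a$ and $c$ are adjacent, so $a \prec b \prec c \prec a$. Hence $(b,c,a)$ and
$(c,a,b)$ are minimal bad triples too, and the Claim shows that all three edges
of this triangle were kept. But \eqref{rule} reverses the edge opposite to the
least of the three vertices: if, say, $b<\min(a,c)$, then $a \prec b \prec c$
causes $c \imp a$ to be reversed. This is a contradiction.
\end{proof}

\section{The Greedy Algorithm}\label{sec:algo}

Number the vertices $0,1,2,\dots$ as they arrive. When $x$ arrives, the
\emph{greedy algorithm} goes through the neighbors $v<x$ of $x$ in increasing
order, and directs the edge between $v$ and $x$ according to \eqref{rule}.

\begin{proof}[Proof of the Main Theorem]
The decisions taken when $x$ arrives involve only vertices $\le x$, and no
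decision is ever revised. After this step the algorithm has computed the
greedy reorientation of the ograph induced on $\{0,\dots,x\}$, which is
transitive by Theorem \ref{thm:trans}. This proves (4). Player II wins by
answering with the output of the algorithm, which proves (5).

For any pseudo-transitive ograph with $V \subseteq \nat$, Definition
\ref{def:greedy} is a course-of-values recursion along the list of pairs, in
which every search is bounded. Thus $\prec$ is primitive recursive, uniformly
in the characteristic functions of $V$ and $\imp$. Together with Theorem
\ref{thm:trans}, this gives (2) and (3).

Finally, $\rca$ proves that functions can be defined by primitive recursion
\cite[Section II.3]{sosoa}, so it proves that $\prec$ exists and is a
reorientation satisfying \eqref{rule}. The only induction in the proof of
Theorem \ref{thm:trans} is the choice of the least $m$ that is the sum of a
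bad triple. This property of $m$ is expressed by a bounded formula with
parameter $\prec$, so the choice can be made in $\rca$. This proves (1).
\end{proof}

We close with three remarks, none of which is needed above.

\begin{remark}[Complexity]
If $V$ is finite, applying \eqref{rule} to an edge requires testing fewer than
$|V|$ vertices $d$. Hence the algorithm takes $O(|V|^2)$ steps for each new
vertex and $O(|V|^3)$ steps in all.
\end{remark}

\begin{remark}[Arbitrary cardinalities]
If $V$ is a set of ordinals, order the pairs by their larger element and then
by their smaller one, and read Definition \ref{def:greedy} as a transfinite
recursion. The proof of Theorem \ref{thm:trans} remains valid with $a+b+c$
understood as the natural (Hessenberg) sum, since it uses only that the sum is
symmetric and strictly increasing in each argument.
\end{remark}

\begin{remark}[Comparison with the smart extension]
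In \cite[Section 5]{FCM} a reorientation is called lazy if for each reversed
edge $a \imp b$ there is $d<\min(a,b)$ with $b \imp d \imp a$ and
$b \prec d \prec a$, and the output of the smart extension algorithm is shown
to be lazy and transitive. Such a reorientation satisfies \eqref{rule}:
laziness gives one implication and transitivity gives the other. As
\eqref{rule} determines $\prec$, the two algorithms have the same output. So
the sets $S^-(x)$ and $S^+(x)$ never change a decision that the greedy rule
would make without them.
\end{remark}

\end{document}
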